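\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremL}{Theorem L}
\newtheorem*{theoremRZ}{Theorem RZ}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\interior}{\operatorname{int}}
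\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\title[Embedding dimension of sets with positive reach]
{The embedding dimension and the local topology of sets with positive reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all $k\leq d$, the least $N$ such that every $k$-dimensional set with positive reach in $\R^d$ is locally bi-Lipschitz equivalent to a set with positive reach in $\R^N$. It was known that $N=k$ for $k\leq 2$. We prove that $N=\min\{d,4\}$ for $k=3$, whereas $N=d$ for every $k\geq 4$. Thus sets with positive reach satisfy an embedding theorem of Whitney type exactly up to dimension three.
We also answer two questions of A.~Lytchak. We describe, up to homeomorphism, all germs of three-dimensional sets with positive reach. And we show that a set with positive reach is a topological $k$-manifold with boundary if and only if each of its tangent cones which is a linear space has dimension $k$.
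\end{abstract}

\maketitle

\section{Introduction}

The \emph{reach} of a closed set $A\subset\R^d$ is the supremum of those $r\geq0$ for which every point at distance less than $r$ from $A$ has only one nearest point in $A$. Federer \cite{Fed59} built his theory of curvature measures on the sets with positive reach; closed convex sets and compact $C^{1,1}$ submanifolds are the basic examples. Every tangent cone $\Tan(A,a)$ of such a set is convex, but its dimension may jump on a complicated set of points $a$. Where this dimension is maximal, the local structure of $A$ is given by \cite[Theorem~1.2]{Ly24} (see \cite{RZ26} for another proof).

\begin{theoremL}[Lytchak]
If $A\subset\R^d$ has positive reach and $\dim\Tan(A,a)=\dim A=k\geq1$, then some neighbourhood of $a$ in $A$ is the image of a convex body $K\subset\R^k$ under a $C^{1,1}$ embedding of an open neighbourhood of $K$ into $\R^d$.
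\end{theoremL}

Concerning the remaining points, Lytchak asked three questions at the end of the introduction of \cite{Ly24}.
\begin{enumerate}
\item[(Q1)] Is every two-dimensional set with positive reach locally bi-Lipschitz equivalent to a set with positive reach in $\R^2$?
\item[(Q2)] Is there an infinitesimal characterization of topological manifolds with boundary among the sets with positive reach?
\item[(Q3)] Can all germs of three-dimensional sets with positive reach be described up to homeomorphism?
\end{enumerate}

Rataj and Zaj\'\i\v cek, who had treated planar sets in \cite{RZ17}, recently described all two-dimensional germs up to $C^{1,1}$-diffeomorphism \cite{RZ26}. At a point with a one-dimensional tangent cone such a germ consists of planar leaves strung on a segment. Rotating the leaves into one plane, they settled (Q1), see \cite[Corollary~1.6]{RZ26}.

\begin{theoremRZ}[Rataj, Zaj\'\i\v cek]
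Each point of a two-dimensional set with positive reach has a neighbourhood which is bi-Lipschitz equivalent to a set with positive reach in $\R^2$.
\end{theoremRZ}

In this article we solve the problem behind (Q1) in every dimension, and we answer (Q2) and (Q3).

\begin{definition}[embedding dimension]
Let $A\subset\R^d$ have positive reach and $a\in A$. We denote by $e(A,a)$ the least $N$ such that some neighbourhood of $a$ in $A$ is bi-Lipschitz equivalent to a set with positive reach in $\R^N$. For $1\leq k\leq d$, let $N(k,d)$ be the maximum of $e(A,a)$ over all $k$-dimensional sets $A\subset\R^d$ with positive reach and all $a\in A$.
\end{definition}

Theorems L and RZ suggest that $N(k,d)=k$, and Whitney's embedding theorem suggests at least a bound independent of $d$. Our main result shows that the first guess fails from dimension three on, and the second from dimension four on.

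\begin{theorem}\label{T_main}
For $1\leq k\leq d$,
$$N(k,d)=\begin{cases}k,&k\leq2,\\ \min\{d,4\},&k=3,\\ d,&k\geq4.\end{cases}$$
\end{theorem}

The upper bound for $k=3$ holds in the following uniform version, which also strengthens Theorem~RZ.

\begin{theorem}\label{T_three}
There are absolute constants $c,C>0$ with the following property. If $A\subset\R^d$, $\reach A\geq1$, $\dim A\leq3$ and $\ep:=\diam A\leq c$, then there is a mapping $f:A\to\R^4$ such that $\reach f(A)\geq c$ and
$$(1-C\ep)|a-b|\leq|f(a)-f(b)|\leq(1+C\ep)|a-b|,\qquad a,b\in A.$$
The space $\R^4$ can be replaced by $\R^3$ if $A$ is homeomorphic to a subset of $\R^3$, and by $\R^2$ if $\dim A\leq2$.
\end{theorem}

In particular, for a three-dimensional set the only obstruction to $e(A,a)\leq3$ is topological. There is also a global consequence (we have not tried to optimize the number $20$).

\begin{corollary}\label{C_global}
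Every compact set with positive reach of dimension at most three is bi-Lipschitz equivalent to a set with positive reach in $\R^{20}$. For $k\geq4$, no fixed Euclidean space has this property for all compact $k$-dimensional sets with positive reach.
\end{corollary}

The examples needed for Theorem~\ref{T_main} and the models needed for (Q3) come from one construction. Let $G(n,1)$ be the space of lines through the origin in $\R^n$.

\begin{definition}[thickenings]\label{D_thick}
Let $K\subset\R^j$ be compact, let $U\subset K$ be open in $\R^j$, and let $L:U\to G(n,1)$ be continuous. Choose a continuous $h:K\to[0,\infty)$ with $\{h>0\}=U$ and put
$$M(K,U,L):=(K\times\{0\})\cup\{(p,\xi):\ p\in U,\ \xi\in L(p),\ |\xi|\leq h(p)\}.$$
We call $L$ \emph{admissible} if, for some $\ell>0$, the line bundle $L$ is orientable along every closed curve in $U$ of length less than $\ell$.
\end{definition}

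Up to homeomorphism, $M(K,U,L)$ does not depend on $h$, and it depends on $L$ only through the class $w_1(L)\in H^1(U;\mathbb Z_2)$. For a nonempty closed set $E\subset\R$ we put
$$k_E(x):=\min\{x,\dist(x,E)^2\},\qquad K_E:=\{(x,t):\ 0\leq x\leq1,\ 0\leq t\leq k_E(x)\}.$$

\begin{theorem}\label{T_top}
Let $A\subset\R^d$ have positive reach, $\dim A\leq3$, and let $a\in A$ be a non-isolated point. Then the germ of $A$ at $a$ is homeomorphic to the germ, at some point, of a set $M(K_E,U,L)$ with $L$ admissible.

Conversely, each set $M(K_E,U,L)$ with $L$ admissible is homeomorphic to a set with positive reach in $\R^4$ of dimension at most three.
\end{theorem}

So a three-dimensional germ is given by a closed subset of the line, an open subset of the plane, and a mod $2$ cohomology class vanishing on short loops. (Different data may give the same germ.) The answer to (Q2) is valid in all dimensions; manifolds without boundary were characterized in \cite[Proposition~1.4]{Ly05}.

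\begin{theorem}\label{T_man}
A set $A\subset\R^d$ with positive reach is a topological $k$-manifold with (possibly empty) boundary if and only if every tangent cone of $A$ which is a linear space has dimension $k$. In this case $A\cap\overline B(a,r)$ is homeomorphic to a closed $k$-ball for all $a\in A$ and all sufficiently small $r>0$.
\end{theorem}

Let us explain the threshold in Theorem~\ref{T_main}. On the top-dimensional part of a set with positive reach the tangent spaces turn with bounded speed. A set of small diameter can nevertheless contain long curves in this part, and along them the orientation can be reversed. (Thin M\"obius strips play a similar role in the work of David and Toro \cite[Chapter~12]{DT12} on Reifenberg parametrizations.) For $k\geq4$ we fold an arbitrarily fine $1$-skeleton of a projective space into a small ball of $\R^{k-1}$, thicken a neighbourhood of it along the tautological bundle, and apply the Borsuk--Ulam theorem. For $k=3$ only planar graphs can occur, and a colouring theorem for planar graphs of large odd girth \cite{KZ00,Zhu01} shows that one additional dimension absorbs all the twisting.

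Two further tools in the proof of Theorem~\ref{T_three} are taken from earlier work. Whitney's extension theorem is applied to a Lipschitz field of tangent planes as in \cite{Ly24,RZ26}. The idea of straightening a curve in $A$ and rotating the parts of $A$ around it comes from \cite{RZ26}. Theorems~\ref{T_top} and~\ref{T_man} rest on a slicing lemma: a small set with positive reach carries a function with just two critical points whose level sets have uniformly positive reach.

Section~2 collects preliminaries. Section~3 deals with line fields and thickenings. The lower bounds in Theorem~\ref{T_main} are proved in Section~4, and Theorems~\ref{T_three}, \ref{T_main} and Corollary~\ref{C_global} in Section~5. Section~6 contains the slicing lemma and the proof of Theorem~\ref{T_man}, and Section~7 the proof of Theorem~\ref{T_top}.

\section{Preliminaries}

\subsection{Notation}
Open and closed balls are denoted by $B(a,r)$ and $\overline B(a,r)$, and $\dim$ is the topological dimension. The letters $c,C$ stand for positive constants which may change from line to line, and $O(r)$ is a number, vector or linear mapping of norm at most $Cr$. Unless we say otherwise the constants are absolute; in particular, they do not depend on $d$.

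If $A$ has positive reach and $z\in A$, we put $V(z):=\spa\Tan(A,z)$ and write $P_z$ for the orthogonal projection onto $V(z)$. As in \cite{RZ26}, $T_k(A):=\{z\in A:\dim V(z)=k\}$.

\subsection{Sets with positive reach}

\begin{lemma}\label{L_basic}
Let $\emptyset\neq A\subset\R^d$, $\reach A\geq1$ and $a,b\in A$.
\begin{enumerate}
\item[(i)] $\Tan(A,a)$ is a closed convex cone depending lower semicontinuously on $a$, and $\dist(a+u,A)=o(|u|)$ as $u\to0$ in $\Tan(A,a)$.
\item[(ii)] We have
\begin{equation}\label{fed}
\dist(b-a,\Tan(A,a))\leq|b-a|^2/2.
\end{equation}
\item[(iii)] $k:=\dim A$ is the maximal dimension of a tangent cone. The set $T_k(A)$ is open in $A$ and contains a point whose tangent cone is a linear space.
\item[(iv)] $\reach(A\cap\overline B(a,r))\geq1$ for $0<r\leq1$.
\item[(v)] If $0<|b-a|\leq1$, there is a shortest curve $\gamma:[0,l]\to A$ from $a$ to $b$, parametrized by arclength (a \emph{geodesic}). It satisfies $l\leq2\arcsin(|b-a|/2)$ and $\Lip\gamma'\leq2$. Consequently, for $0\leq\vartheta\leq1$,
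\begin{equation}\label{geo}
\gamma'=\frac{b-a}{|b-a|}+O(|b-a|),\qquad\gamma(\vartheta l)=a+\vartheta(b-a)+O(\vartheta|b-a|^2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) see \cite[Theorems~4.8, 4.18]{Fed59}. For (iii) see \cite[Remark~4.15]{Fed59}, \cite[Theorem~4.9]{RmZ26} and \cite[Theorem~7.5]{RZ17}, and for (iv) see \cite[Lemma~2.19]{RZ26}. The length bound in (v) is \cite[Theorem~1]{BLW19}. Applied to subarcs and combined with the parallelogram law, it gives
$$|\gamma(t+r)+\gamma(t-r)-2\gamma(t)|^2\leq4r^2-4\sin^2r\leq4r^4.$$
Hence $\langle\gamma(t),u\rangle+t^2$ is convex for every unit vector $u$, and so $\gamma'$ is $2$-Lipschitz.
\end{proof}

The following criterion is contained in \cite[Lemma~2.20, Remark~2.21]{RZ26}.

\begin{lemma}\label{L_mid}
If $A$ is closed and $\dist(\frac{a+b}2,A)\leq M|a-b|^2$ for all $a,b\in A$, then $\reach A\geq1/(8M)$.
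\end{lemma}

The mapping $z\mapsto P_z$ is known to be locally Lipschitz on $T_k(A)$ \cite{Ly24,RZ26}. We need a constant independent of the point.

\begin{lemma}\label{L_turn}
Let $\reach A\geq1$ and $\dim A\leq k$. If $z,z'$ are joined in $T_k(A)$ by a curve of length $l$, then $\|P_z-P_{z'}\|\leq Cl$.
\end{lemma}

\begin{proof}
It suffices to prove that $P$ is $C$-Lipschitz near each $z\in T_k(A)$. Let $\Phi(K)$ be a neighbourhood of $z=\Phi(u_0)$ given by Theorem~L. After a linear change of coordinates, $D\Phi(u_0)$ is isometric. For $u\in K$ near $u_0$ we have $V(\Phi(u))=D\Phi(u)\R^k$, so $u\mapsto P_{\Phi(u)}$ is Lipschitz. At almost every such $u$, the mapping $\Phi$ is twice differentiable, and the symmetric bilinear mapping $b:=(\mathrm{id}-P_{\Phi(u)})D^2\Phi(u)$ satisfies $|b(\xi,\xi)|\leq|D\Phi(u)\xi|^2\leq2|\xi|^2$ by \eqref{fed}. The derivative of $P_{\Phi(u)}$ has norm at most $C\|b\|\leq C$. Since $K$ is convex, the assertion follows.
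\end{proof}

\subsection{Tame mappings}
Our embeddings will be defined only on $A$, and we control them along curves.

\begin{definition}
A \emph{test curve} in $A$ is a differentiable mapping $\gamma$ of an open interval into $A$ with $|\gamma'|\leq1$ and $\Lip\gamma'\leq1$. A continuous $f:A\to\R^N$ is \emph{$M$-tame} ($M\geq1$) if, for each test curve $\gamma$ in $A$, the curve $f\circ\gamma$ is differentiable, $|(f\circ\gamma)'|\leq M$ and $\Lip(f\circ\gamma)'\leq M$. Its \emph{defect} is the supremum of $\big||(f\circ\gamma)'|-|\gamma'|\big|$ over all test curves.
\end{definition}

In this situation $t\mapsto f(\gamma(t/M))$ is a test curve in $f(A)$. So the composition of two $C$-tame mappings with defect $O(\ep)$ is again of this kind.

\begin{lemma}\label{L_tame}
Let $\reach A\geq1$, $\diam A\leq\ep$, and let $f$ be $M$-tame on $A$ with defect at most $M\ep\leq c$. Then $|f(a)-f(b)|=(1+O(M\ep))|a-b|$ for $a,b\in A$, and $\reach f(A)\geq c/M$.
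\end{lemma}

\begin{proof}
A geodesic $\gamma:[0,l]\to A$ from $a$ to $b$, traversed at half speed, is a test curve. Hence $(f\circ\gamma)'$ has norm $1+O(M\ep)$ and is $4M$-Lipschitz. This gives the first assertion. It also shows that $f(\gamma(l/2))$ is within $Ml^2$ of $(f(a)+f(b))/2$, so Lemma~\ref{L_mid} applies.
\end{proof}

\begin{lemma}\label{L_onevar}
Let $I$ be an open interval, $S\subset I$ relatively closed and $u:I\to\R^N$. Suppose that $u$ is locally $C^{1,1}$ on $I\setminus S$ with $|u''|\leq M$ a.e., and that $u(t)=0$ and $u'(t)=0$ for each $t\in S$. Then $u'$ is $M$-Lipschitz on $I$.
\end{lemma}

\begin{proof}
On a component of $I\setminus S$, the derivative $u'$ is $M$-Lipschitz. So it has a limit at each endpoint $t\in S$, and this limit equals $u'(t)=0$. Thus $|u'|\leq M\dist(\cdot,S)$, which settles the pairs of points not lying in one component.
\end{proof}

\section{Line fields and thickenings}

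The following result of Zhu \cite{Zhu01} improves a theorem of Klostermeyer and Zhang \cite{KZ00}.

\begin{fact}\label{F_Zhu}
Let $m\geq2$. A finite planar graph without odd cycles of length less than $8m-3$ has circular chromatic number at most $2+1/m$. That is, its vertices can be mapped to the unit circle $S^1$ so that adjacent vertices have images at angular distance at least $\pi-\pi/(2m+1)$.
\end{fact}

A mapping of a double cover into a sphere is \emph{odd} if it takes opposite values at the two points of each fibre.

\begin{proposition}\label{P_planar}
Let $U\subset\R^2$ be open and let $\tilde U\to U$ be a double cover in which all closed curves of length less than $\ell$ lift to closed curves. Then there is an odd mapping $\nu:\tilde U\to S^1$ such that
$$|\nu(\tilde p)-\nu(\tilde q)|\leq12\pi|p-q|/\ell$$
whenever $\tilde p,\tilde q$ are the endpoints of a lift of a segment $[p,q]\subset U$.
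\end{proposition}

\begin{proof}
The set of all odd mappings is compact in the topology of pointwise convergence, and each segment imposes a closed condition. So it suffices to treat finitely many segments. Their union is a plane graph with straight edges, whose vertices include the endpoints of the segments. Choose a lift $\tilde u$ of each vertex $u$, and take $m\geq2$ so large that $\eta:=\ell/(8m)$ is less than the length $|e|$ of every edge $e$.

Subdivide $e=uv$ into $n_e$ edges, where $|e|/\eta\leq n_e\leq3|e|/\eta$, and $n_e$ is even if and only if a lift of $e$ joins $\tilde u$ to $\tilde v$. An odd cycle of the subdivided graph has no closed lift. So it has Euclidean length at least $\ell$, and therefore at least $8m$ edges. Let $\chi$ be the colouring from Fact~\ref{F_Zhu}. For each original edge $e=uv$,
$$|\chi(u)-(-1)^{n_e}\chi(v)|\leq\frac{\pi n_e}{2m+1}\leq\frac{12\pi|e|}{\ell}.$$
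Thus any odd $\nu$ with $\nu(\tilde u)=\chi(u)$ for all original vertices $u$ satisfies the required inequality on each edge, and hence on each of the given segments.
\end{proof}

\begin{lemma}\label{L_real}
Let $K\subset\R^j$ be a compact set with positive reach, let $U\subset K$ be open in $\R^j$, and let $L:U\to G(n,1)$ be smooth with bounded first derivative. Then $M(K,U,L)$ has positive reach for a suitable $h\in C^2(\R^j)$ with $h\leq\dist(\cdot,\R^j\setminus U)^2$.
\end{lemma}

\begin{proof}
Here constants depend on $K$ and $L$. Let $Q(p)$ be the orthogonal projection onto $L(p)$, and let $\rho:=\dist(\cdot,\R^j\setminus U)$. Summing a locally finite family of bump functions in $U$ with small positive coefficients, we get $h\in C^2(\R^j)$ with $\{h>0\}=U$ and
$$0\leq h\leq\rho^2,\qquad\|D^2h\|\leq1,\qquad h(p)\|D^2Q(p')\|\leq1\ \text{ if }|p'-p|<\rho(p)/2.$$
Let $(p_0,\xi_0),(p_1,\xi_1)$ belong to the compact set $A:=M(K,U,L)$, let $(p,\xi)$ be their midpoint and $r:=|p_0-p_1|$. If $r\geq\rho(p_0)/2$, then $|\xi|\leq9r^2$, and $\dist(p,K)\leq Cr^2$ by \eqref{geo}. Otherwise $[p_0,p_1]\subset U$ and
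\begin{align*}
2(\xi-Q(p)\xi)&=(Q(p_0)+Q(p_1)-2Q(p))\xi_0+(Q(p_1)-Q(p))(\xi_1-\xi_0)\\
&=O(r^2+r|\xi_1-\xi_0|),
\end{align*}
while $|Q(p)\xi|\leq(h(p_0)+h(p_1))/2\leq h(p)+r^2$. In both cases $\dist((p,\xi),A)\leq C(r^2+|\xi_1-\xi_0|^2)$, and Lemma~\ref{L_mid} applies.
\end{proof}

\section{Sets with maximal embedding dimension}

\begin{proposition}\label{P_lower}
Let $4\leq k<d$, or let $k=3$ and $d=4$. Then there is a compact $k$-dimensional set $A\subset\R^d$ with positive reach such that $0\in A$ and $e(A,0)=d$.
\end{proposition}

\begin{proof}
\emph{The construction.} Put $m:=d-k$. For each $n\geq1$ take an antipodally symmetric triangulation of $S^m$ whose edges are circular arcs of length at most $1/n$. Let $\tilde\Gamma_n$ be its $1$-skeleton and $\Gamma_n\subset G(m+1,1)$ the quotient graph. Choose pairwise disjoint open balls $B_n\subset B(0,1/n)\setminus\{0\}$ in $\R^{k-1}$.

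The graph $\Gamma_n$ can be embedded in $B_n$ with straight edges shorter than $1/n$. For $k\geq4$ this follows by general position, and for $k=3$ the graph is a cycle. Inserting a fine zigzag into each edge, we obtain a copy $\Gamma_n'\subset B_n$ whose edges are polygonal arcs of length exactly $1/n$. Map each of them monotonically onto the corresponding edge of $\Gamma_n$ by a smooth mapping which has speed at most $2$ and is constant near the ends and corners. Extend this mapping to a thin open regular neighbourhood $U_n\subset B_n$ of $\Gamma_n'$, making it constant near each vertex and corner, and constant on the discs normal to the straight parts.

We get a smooth mapping $L:U:=\bigcup_nU_n\to G(m+1,1)$ with bounded derivative. Over $\Gamma_n'$, the unit vectors of $L$ form a double cover isomorphic to $\tilde\Gamma_n\to\Gamma_n$. Let
$$A:=M(\overline B(0,1),U,L)\subset\R^{k-1}\times\R^{m+1}=\R^d$$
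be given by Lemma~\ref{L_real}. Then $\reach A>0$, $\dim A=k$ and $\Tan(A,0)=\R^{k-1}$. The set $M_n:=\{(p,\xi)\in A:p\in U_n,\ |\xi|<h(p)\}$ is a smooth $k$-manifold, open in $A$. A loop in $\Gamma_n'\subset M_n$ preserves the orientation of $M_n$ if and only if $L$ is orientable along it.

\emph{The lower bound.} Let $f$ be a bi-Lipschitz mapping of a neighbourhood of $0$ in $A$ onto a set $A'\subset\R^N$ with positive reach. Then $\dim A'=k$. From now on $V$ and $P$ refer to $A'$, constants may depend on $f$ and $A'$, and $n$ is large.

By Lemma~\ref{L_basic} (i), (ii), the blow-ups of a set with positive reach at a point converge to the tangent cone. So, by the Arzel\`a--Ascoli theorem, the tangent cones at corresponding points of $A$ and $A'$ near $0$ and $f(0)$ are bi-Lipschitz equivalent. A closed convex cone homeomorphic to $\R^j$ is a linear space of dimension $j$. Hence $W:=\Tan(A',f(0))$ is a linear space of dimension $k-1$, and by Theorem~L, $f(M_n)\subset T_k(A')$ is a $C^1$ submanifold with tangent spaces $V(z)$.

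By lower semicontinuity, $P_z|_W$ is uniformly close to the inclusion for $z\in f(M_n)$. Therefore $L'(z):=V(z)\cap W^\perp$ is a line, it is a Lipschitz function of $P_z$, and $V(z)=P_zW\oplus L'(z)$. The first summand is a trivial bundle. Since homeomorphisms preserve the orientation character of a manifold, $L'\circ f$ and $L$ are orientable along the same loops of $\Gamma_n'$. So their double covers over $\Gamma'_n$ are isomorphic, and we obtain a continuous odd mapping $\nu$ of $\tilde\Gamma_n$ into the unit sphere of $W^\perp$ which spans $L'\circ f$.

The image under $f$ of an edge of $\Gamma_n'$ has length at most $C/n$. By Lemma~\ref{L_turn}, the values of $\nu$ at adjacent vertices differ by at most $C/n<1$. Interpolating the values at the vertices linearly over each simplex, we get a continuous odd mapping $S^m\to W^\perp\setminus\{0\}$. The Borsuk--Ulam theorem gives $N-k+1=\dim W^\perp\geq m+1$, that is, $N\geq d$.
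\end{proof}

\begin{remark}
The obstruction disappears if the image is not required to have positive reach. Indeed, $U_n$ deformation retracts onto a graph, so there is a smooth isometry of $L$ onto a line subbundle of $U\times\R^2$. If $h$ is small enough compared with its derivatives, the case distinction from the proof of Lemma~\ref{L_real} shows that it induces a bi-Lipschitz embedding of $A$ into $\R^{k+1}$.
\end{remark}

\section{Embeddings of three-dimensional sets}\label{S_three}

\subsection{Standard position and the plan of the proof}
We write $\R^d=\R\times H$ with $H=e_1^\perp$, and $z=(x,y)$, $z'=(x',y')$.

\begin{definition}
A set $A$ is in \emph{standard position}, with length $\ep>0$, if $\reach A\geq1$, $\dim A\leq3$ and
$$[0,\ep]\times\{0\}\subset A\subset\{(x,y):\ 0\leq x\leq\ep,\ |y|\leq2\ep\}.$$
\end{definition}

\begin{lemma}\label{L_shear}
Let $\reach A\geq1$, $\dim A\leq3$, $0<\ep\leq c$ and $\{0,\ep e_1\}\subset A\subset\{x\geq0\}\cap\overline B(0,\ep)$. Then there is a $C$-tame mapping $\Sigma(x,y)=(x,y-\vf(x))$ with defect $O(\ep)$ and $|\vf(x)|\leq x$ such that $R\,\Sigma(A)$ is in standard position with length $R\ep$. Here $R\geq1$ is an absolute constant.
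\end{lemma}

\begin{proof}
By Lemma~\ref{L_basic} (v), a geodesic from $0$ to $\ep e_1$ is the graph of a mapping $\vf:[0,\ep]\to H$ with $|\vf'|\leq C\ep$ and $\Lip\vf'\leq C$. Apply Lemma~\ref{L_tame} to $\Sigma$.
\end{proof}

From now on, through Proposition~\ref{P_embed}, $A$ is in standard position and $\ep$ is smaller than a suitable absolute constant. The set $Z:=A\setminus T_3(A)$ is closed. For $x\in[0,\ep]$ and $z\in A$ put
$$w(x):=\max_{z'\in A}\big(|y'|-|x-x'|\big),\qquad\delta(z):=\min\{w(x),\dist(z,Z)\},$$
and let $Y:=\{z\in A:\delta(z)>0\}$. Both functions are $1$-Lipschitz, and $|y|\leq w(x)\leq2\ep$ on $A$.

We will cut $A$ into pieces of size comparable to $w$. On each piece, two directions are almost tangent everywhere, and they provide two coordinates of the embedding. The third tangent direction exists only outside $Z$ and has no preferred sign. We record it in two more coordinates by means of a volume form with values in $\R^2$. Finally we glue the pieces after suitable rotations around the $x$-axis. The zeros of $w$ are handled by the next lemma.

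\begin{lemma}\label{L_zero}
Suppose that $w(x_0)=0$ and that $\Tan(A,(x_0,0))$ contains a line (as it does if $0<x_0<\ep$). Then $w(x)\leq(x-x_0)^2$ on $[0,\ep]$.
\end{lemma}

\begin{proof}
We have $|y'|\leq|x'-x_0|$ for $z'\in A$, so the tangent cone meets $H$ only in $0$. A closed convex cone with this property which contains a line is equal to this line. Here the line must be $\R e_1$. By \eqref{fed}, $|y'|\leq(x'-x_0)^2\leq(x-x_0)^2+|x-x'|$ for all $z'\in A$.
\end{proof}

\subsection{Thin and thick pieces}
We carry out the following construction on each component $J$ of $\{x\in[0,\ep]:w(x)>0\}$. Choose a sequence $(x_n)$ in $J$, indexed by an interval of integers and maximal in both directions, such that
$$x_{n+1}=x_n+w_n/10,\qquad w_n:=w(x_n).$$
The intervals $[x_n,x_{n+1}]$ cover $J$, except for a segment of length at most $w_n/9$ beyond a first or last point $x_n$. Take a smooth partition of unity $(\theta_n)$ on $J$ such that $\theta_n=1$ near $x_n$ and on such a segment, only $\theta_n$ and $\theta_{n+1}$ are nonzero on $[x_n,x_{n+1}]$, and $|\theta_n^{(i)}|\leq Cw_n^{-i}$ for $i=1,2$. Then $|x-x_n|\leq w_n/9$ on the support of $\theta_n$. Put $o_n:=(x_n,0)$ and
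$$A_n:=\{z\in A:|x-x_n|<w_n/2\},\qquad A_n^*:=A\cap\overline B(o_n,4w_n),\qquad Z_n:=Z\cap A_n^*.$$
On $A_n$ we have $w_n/2\leq w\leq3w_n/2$, so $A_n\subset B(o_n,2w_n)$. By \eqref{geo}, geodesics between points of $A_n$ stay in $A_n^*\cap\{w>0\}$. We call $n$ \emph{thin} if $Z_n\neq\emptyset$, and \emph{thick} otherwise. For $z\in A_n$,
\begin{equation}\label{delta}
\delta(z)=w(x)\ \text{ if $n$ is thick},\qquad\dist(z,Z_n)\leq12\,\delta(z)\ \text{ if $n$ is thin}.
\end{equation}

One of the points $o_n\pm\frac14w_ne_1$ lies in $[0,\ep]\times\{0\}$; call it $a_n$. There is also $z'\in A$ with $|y'|=w_n+|x'-x_n|$. Let $b_n$ be the point at arclength $w_n$ on a geodesic from $o_n$ to $z'$. By \eqref{geo}, the $H$-component of $b_n$ has norm at least $w_n/2$. Let $v_n\in H$ be a unit vector parallel to it, with the signs chosen so that $\langle v_n,v_{n+1}\rangle\geq0$. Let $\pi_n$ and $\pi_n^\perp$ be the orthogonal projections onto $W_n:=\spa\{e_1,v_n\}$ and $W_n^\perp$. Applying \eqref{fed} to the points $o_m,a_m,b_m$, we get
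\begin{equation}\label{almost}
\dist(e_1,V(z))+\dist(v_m,V(z))\leq Cw_n\qquad\text{if }z\in A_n^*,\ o_m\in A_n.
\end{equation}
For $z\in Z_n$ it follows that $V(z)$ is two-dimensional, and that it is the graph of a linear mapping $\lambda_z:W_n\to W_n^\perp$ with $\|\lambda_z\|\leq Cw_n$. Using \eqref{almost} again and the choice of signs, we obtain
\begin{equation}\label{thinv}
v_m=v_n+O(w_n)\qquad\text{if $n$ is thin and }o_m\in A_n.
\end{equation}

\begin{lemma}\label{L_q}
There are mappings $q_n:\R^d\to W_n^\perp$ with $\Lip Dq_n\leq C$ such that
$$q_n=\pi_n^\perp+O(w_n^2),\qquad Dq_n=\pi_n^\perp+O(w_n)\qquad\text{on }\overline B(o_n,4w_n),$$
and $|q_n|\leq C\delta$ on $A_n$. If $n$ is thin, then $|q_n|\leq C\delta^2$ on $A_n$.
\end{lemma}

\begin{proof}
For thick $n$ take $q_n:=\pi_n^\perp$. Let $n$ be thin. By \eqref{fed},
\begin{equation}\label{jet}
|(\pi_n^\perp-\lambda_z\pi_n)(z'-z)|\leq C|z'-z|^2,\qquad z\in Z_n,\ z'\in A.
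\end{equation}
Let $z,z'\in Z_n$ and $r:=|z-z'|>0$. Then \eqref{jet} gives $r\leq2|\pi_n(z-z')|$. Put $\vartheta:=r/(8w_n)\leq1$, and let $o,a,b$ be the points at the fraction $\vartheta$ of the way along geodesics from $z$ to $o_n,a_n,b_n$. They lie within $Cr$ of $z$ and $z'$. So, by \eqref{jet}, $\lambda_z-\lambda_{z'}$ maps $\pi_n(a-o)$ and $\pi_n(b-o)$ to vectors of norm $O(r^2)$. By \eqref{geo},
$$\frac{\pi_n(a-o)}{r/8}=\frac{a_n-o_n}{w_n}+O(w_n),\qquad\frac{\pi_n(b-o)}{r/8}=\frac{b_n-o_n}{w_n}+O(w_n),$$
and these vectors form a uniformly nondegenerate basis of $W_n$. Hence $\|\lambda_z-\lambda_{z'}\|\leq Cr$.

Whitney's extension theorem \cite[Chapter~VI, Theorem~4]{St70} now yields $\vf:W_n\to W_n^\perp$ with $\Lip D\vf\leq C$ such that $\vf(\pi_nz)=\pi_n^\perp z$ and $D\vf(\pi_nz)=\lambda_z$ for $z\in Z_n$. The constant is absolute, because $W_n$ is a plane and the extension operator, being linear, commutes with taking scalar products with unit vectors of $W_n^\perp$. Put $q_n:=\pi_n^\perp-\vf\circ\pi_n$. The estimate of $Dq_n$ is clear, and \eqref{jet} gives $|q_n|\leq C\dist(\cdot,Z_n)^2$ on $A$. In particular $q_n(o_n)=O(w_n^2)$. Together with \eqref{delta}, this implies the remaining assertions.
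\end{proof}

\subsection{A volume form with values in the plane}
Put
$$v(x):=\sum_n\theta_n(x)v_n,\qquad s(z):=\langle y,v(x)\rangle,\qquad\Pi(z):=(x,s(z))\in\R^2,$$
with $s(z):=0$ if $w(x)=0$. Where $w>0$ we have $1/2\leq|v|\leq1$, $|v'|\leq C/w$ and $|v''|\leq C/w^2$. As $|y|\leq w$, a test curve $\gamma$ in $A\cap\{w>0\}$ satisfies
\begin{equation}\label{Pi}
|(\Pi\circ\gamma)'|\leq C,\qquad|(\Pi\circ\gamma)''|\leq C/w.
\end{equation}
Since $|s|\leq w$, integration along geodesics shows that $s$ is $C$-Lipschitz on $A$. The next lemma says that $\Pi$ makes $Y$ planar at scales larger than $\delta$. (The term $|z-z'|$ in its hypothesis will be needed in Section~\ref{S_top}.)

\begin{lemma}\label{L_planar}
Let $z,z'\in Y$, $|x-x'|\leq\delta(z)/10$ and $|s(z)-s(z')|\leq(\delta(z)+|z-z'|)/10$. Then $\delta(z')\geq\delta(z)/2$, and $z,z'$ are joined in $T_3(A)$ by a curve of length at most $C\delta(z)$. In particular, $\|P_z-P_{z'}\|\leq C\delta(z)$.
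\end{lemma}

\begin{proof}
Choose $n$ with $\theta_n(x)>0$. Then $x$ and $x'$ lie within $2w_n/9$ of $x_n$, so $z,z'\in A_n$. If $n$ is thick, use \eqref{delta} and a geodesic from $z$ to $z'$.

Let $n$ be thin, and write $r:=|z-z'|$, $\delta:=\delta(z)$. If $\theta_m$ is nonzero somewhere between $x$ and $x'$, then $|x_m-x_n|\leq3w_n/8$. So \eqref{thinv} gives $v=v_n+O(w_n)$ and $|v'|\leq C$ between $x$ and $x'$. Together with Lemma~\ref{L_q} this yields
\begin{align*}
\langle z-z',v_n\rangle&=s(z)-s(z')+O(w_nr),\\
\pi_n^\perp(z-z')&=q_n(z)-q_n(z')+O(w_nr)=O(w_n(\delta+r)).
\end{align*}
Hence $r\leq\delta/10+(1/10+C\ep)(\delta+r)$, and so $r\leq\delta/3$. Therefore $\delta(z')\geq\delta/2$, and a geodesic from $z$ to $z'$ avoids $Z$. The last assertion follows from Lemma~\ref{L_turn}.
\end{proof}

An \emph{orientation} of $V(z)$, $z\in T_3(A)$, is a unit vector of the line $\bigwedge^3V(z)$ in the Euclidean space $\bigwedge^3\R^d$.

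\begin{proposition}\label{P_form}
There are linear mappings $\omega(z):\bigwedge^3\R^d\to\R^2$ of norm at most $1$, depending continuously on $z\in Y$, such that
\begin{enumerate}
\item[(i)] $|\omega(z)\tau|=1+O(\delta(z))$ if $\tau$ is an orientation of $V(z)$;
\item[(ii)] for each test curve $\gamma$ in $Y$, $\omega\circ\gamma$ is locally $C^{1,1}$, $\|(\omega\circ\gamma)'\|\leq C$ and $\|(\omega\circ\gamma)''\|\leq C/\delta(\gamma)$ a.e.
\end{enumerate}
If $A$ is homeomorphic to a subset of $\R^3$, then $\R^2$ can be replaced by $\R$.
\end{proposition}

\begin{proof}
For $z\in Y$ let $B_z:=B(\Pi(z),\delta(z)/20)\subset\R^2$, and write $tB_z$ for the concentric disc with $t$ times the radius. Suppose that $B_z$ meets $B_{z'}$. By Lemma~\ref{L_planar}, their radii differ at most by a factor $2$, and for each orientation $\tau$ of $V(z)$ exactly one orientation $\tau'$ of $V(z')$ satisfies $|\tau-\tau'|\leq C\delta(z)$. Take a copy $B_{z,\tau}$ of $B_z$ for each orientation $\tau$, and glue $B_{z,\tau}$ to $B_{z',\tau'}$ over $B_z\cap B_{z'}$. Since $\delta\leq2\ep$ is small, the gluings agree on triple intersections. So they define a double cover of $\bigcup_zB_z$.

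Let $\gamma$ be a closed curve of length $\ell$ in $U:=\bigcup_z\frac12B_z$, parametrized by arclength. Cover it by finitely many discs $\frac12B_z$. Starting from $t_0:=0$, choose among them a disc $\frac12B_{z_i}$ containing $\gamma(t_i)$, and put $t_{i+1}:=\min\{\ell,t_i+\delta(z_i)/40\}$. Then $\gamma([t_i,t_{i+1}])\subset B_{z_i}$. The process reaches $t_j=\ell$ for some $j$, and we take $z_j:=z_0$. A lift of $\gamma$ passes through sheets $B_{z_i,\tau_i}$, and
$$|\tau_j-\tau_0|\leq C\sum_{i<j}\delta(z_i)\leq C(\ell+\ep).$$
So the lift is closed if $\ell\leq c$. Let $\nu$ be given by Proposition~\ref{P_planar} over $U$, let $\nu_{z,\tau}$ be its value at the centre of $B_{z,\tau}$, and put $\omega_z:=\langle\tau,\cdot\rangle\nu_{z,\tau}$. This does not depend on $\tau$, since $\nu$ is odd. The segment joining the centres of two intersecting discs lies in their union, hence
\begin{equation}\label{omega}
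\|\omega_z-\omega_{z'}\|\leq C\delta(z)\qquad\text{if }\tfrac12B_z\cap\tfrac12B_{z'}\neq\emptyset.
\end{equation}

If $A$ is homeomorphic to a subset of $\R^3$, we define $\omega_z$ differently. By Theorem~L, $T_3(A)$ is a manifold with boundary whose interior is a $C^1$ submanifold. The interior is now orientable, and its orientation extends, again by Theorem~L, to a continuous orientation $\tau(z)$ on $T_3(A)$. Then $\omega_z:=\langle\tau(z),\cdot\rangle$ is real-valued and satisfies \eqref{omega} by Lemmas~\ref{L_planar} and~\ref{L_turn}.

It remains to smooth. By the $5r$-covering lemma there are points $z_i\in Y$ such that the discs $\frac1{20}B_{z_i}$ are disjoint and the discs $\frac14B_{z_i}$ cover $\Pi(Y)$. Each disc $\frac12B_{z_i}$ meets at most $C$ others, since their radii are comparable. So on $\bigcup_i\frac14B_{z_i}$ there is a smooth partition of unity $(\chi_i)$ with $\chi_i=0$ outside $\frac12B_{z_i}$ and $\|D^j\chi_i\|\leq C\delta(z_i)^{-j}$, $j=1,2$. Put
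$$\omega(z):=\sum_i\chi_i(\Pi(z))\,\omega_{z_i}.$$
By \eqref{omega}, $\omega(z)=\omega_z+O(\delta(z))$, which gives (i). Also by \eqref{omega}, the $j$th derivative of $\sum_i\chi_i\omega_{z_i}$ at $\Pi(z)$ is $O(\delta(z)^{1-j})$, $j=1,2$. With \eqref{Pi} this gives (ii).
\end{proof}

\subsection{Gluing the pieces}

\begin{proposition}\label{P_embed}
There is a $C$-tame mapping $f:A\to\R^4$ with defect $O(\ep)$. The space $\R^4$ can be replaced by $\R^3$ if $A$ is homeomorphic to a subset of $\R^3$, and by $\R^2$ if $\dim A\leq2$.
\end{proposition}

\begin{proof}
\emph{Step 1: one piece.} Put $\omega:=0$ on $Z$. For $z\in A_n$ and $\xi\in\R^d$ define vectors in $\R\times\R^2$ by
\begin{align*}
g_n(z)&:=\big(\langle y,v_n\rangle,\ \omega(z)(e_1\wedge v_n\wedge q_n(z))\big),\\
\Psi_n(z)\xi&:=\big(\langle\xi,v_n\rangle,\ \omega(z)(e_1\wedge v_n\wedge\xi)\big).
\end{align*}
Note that $\Psi_n(z)\xi$ depends only on the $H$-component $\xi^H$ of $\xi$. Let $\gamma$ be a test curve in $A_n$ and let $u$ be the $\R^2$-component of $g_n\circ\gamma$. Outside $\gamma^{-1}(Z)$ we have $|u''|\leq C(|q_n|/\delta+1)\leq C$, by Lemma~\ref{L_q} and Proposition~\ref{P_form}. If $\gamma(t_0)\in Z$, then $n$ is thin and $|u(t)|\leq C(t-t_0)^2$. So Lemma~\ref{L_onevar} applies, and with Lemma~\ref{L_q} we obtain
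\begin{equation}\label{gn}
\begin{gathered}
g_n(z)=\Psi_n(z)y+O(w_n^2),\qquad(g_n\circ\gamma)'=\Psi_n(\gamma)\gamma'+O(w_n),\\
\Lip(g_n\circ\gamma)'\leq C.
\end{gathered}
\end{equation}

Call $\xi$ \emph{almost tangent} at $z\in A_n$ if $|\xi|\leq1$ and $\dist(\xi,V(z))\leq w_n$. Velocities of test curves are almost tangent. So is $y/(2w_n)$, by \eqref{fed} applied to $z$ and $(x,0)$. For almost tangent vectors,
\begin{equation}\label{iso}
|\Psi_n(z)\xi|=|\xi^H|+O(w_n).
\end{equation}
Indeed, if $z\in Z$ then $\pi_n^\perp\xi=O(w_n)$. If $z\in Y$, then by \eqref{almost} the vector $e_1\wedge v_n\wedge\xi$, whose norm is $|\pi_n^\perp\xi|$, lies within $O(w_n)$ of $\bigwedge^3V(z)$, and we use Proposition~\ref{P_form} (i).

\emph{Step 2: adjacent pieces.} We claim that there are orthogonal transformations $R_n$ of $\R^3$ such that
\begin{equation}\label{match}
\Psi_n(z)\xi=R_n\Psi_{n+1}(z)\xi+O(w_n)
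\end{equation}
whenever $\xi$ is almost tangent at $z\in A_n\cap A_{n+1}$. If $n$ is thin, $R_n:=\mathrm{id}$ works by \eqref{thinv}. Let $n$ be thick. Geodesics between points of $A_n$ lie in $Y$, so $\omega(z)=\omega(o_n)+O(w_n)$ and $P_z=P_{o_n}+O(w_n)$ on $A_n$. Moreover, $e_1\in V(o_n)$ and $o_n\in A_{n+1}$. It therefore suffices to achieve \eqref{match} for $z=o_n$ and $\xi$ in the plane $V(o_n)\cap H$. By \eqref{iso} and the polar decomposition, the restrictions of $\Psi_n(o_n)$ and $\Psi_{n+1}(o_n)$ to this plane are within $O(w_n)$ of linear isometric embeddings into $\R^3$. Any two such embeddings differ by an orthogonal transformation, and the claim follows.

Choose orthogonal transformations $Q_n$ with $Q_{n+1}=Q_nR_n$, and put
$$g(z):=\sum_n\theta_n(x)\,Q_ng_n(z),\qquad z\in A,\ x\in J.$$
For $x$ near $[x_n,x_{n+1}]$ we have $g=Q_ng_n+\theta_{n+1}d_n$, where $d_n:=Q_{n+1}g_{n+1}-Q_ng_n$. By \eqref{gn} and \eqref{match}, along a test curve, $d_n$ and its first two derivatives are $O(w_n^2)$, $O(w_n)$ and $O(1)$, respectively. Hence, along test curves in $A\cap\{w>0\}$, $g$ is locally $C^{1,1}$ and
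\begin{equation}\label{g}
|g|\leq Cw,\qquad|(g\circ\gamma)'|=|(\gamma')^H|+O(\ep),\qquad|(g\circ\gamma)''|\leq C.
\end{equation}

\emph{Step 3: zeros of $w$.} Put $g:=0$ where $w=0$. Then $g$ is continuous on $A$. Let $\gamma$ be a test curve in $A$ with $\gamma(t_0)=(x_0,0)$ and $w(x_0)=0$. Then $w\leq(t-t_0)^2$ at $\gamma(t)$. This follows from Lemma~\ref{L_zero} if $\gamma'(t_0)\neq0$, and from $|\gamma(t)-\gamma(t_0)|\leq(t-t_0)^2$ otherwise. Consequently $(g\circ\gamma)'(t_0)=0$ and $\gamma'(t_0)^H=0$. By \eqref{g} and Lemma~\ref{L_onevar}, $f(z):=(x,g(z))$ is $C$-tame with defect $O(\ep)$.

If $\omega$ is real-valued, the same proof works with $g$ taking values in $\R^2$. If $\dim A\leq2$, then $\omega=0$ and all $n$ are thin, so $g$ can be taken real-valued.
\end{proof}

\subsection{Proofs of Theorems~\ref{T_three}, \ref{T_main} and Corollary~\ref{C_global}}

\begin{proof}[Proof of Theorem~\ref{T_three}]
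We may assume that $\ep>0$ and that the diameter of $A$ is attained at the points $0$ and $\ep e_1$. Then Lemma~\ref{L_shear} applies. Let $f_0$ be the mapping from Proposition~\ref{P_embed} for $R\,\Sigma(A)$. The mapping $f(z):=R^{-1}f_0(R\,\Sigma(z))$ is $C$-tame with defect $O(\ep)$, and Lemma~\ref{L_tame} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
Clearly $k\leq N(k,d)\leq d$. The case $k=1$ follows from Theorem~L. For $k=2,3$ the upper bounds follow from Theorem~\ref{T_three}, applied after rescaling to $A\cap\overline B(a,r)$ with small $r$. The remaining lower bounds are given by Proposition~\ref{P_lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C_global}]
The second statement follows from Proposition~\ref{P_lower}. Let $A$ be compact and $\dim A\leq3$. We have seen that each point has a neighbourhood with a tame bi-Lipschitz embedding into $\R^4$. By Ostrand's theorem \cite{Os65}, the cover by the interiors of these neighbourhoods has a finite open refinement which splits into four families of pairwise disjoint sets. Let $G_i$ be the union of the $i$th family. Translating the local embeddings, we get injective, locally bi-Lipschitz and locally tame mappings $f_i:G_i\to\R^4$.

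Choose $\chi_i\in C^\infty(\R^d)$ with $A\cap\operatorname{supp}\chi_i\subset G_i$ such that near each point of $A$ some $\chi_i$ equals $1$. Then $f:=(\chi_if_i,\chi_i)_{i=1}^4:A\to\R^{20}$ is injective, locally bi-Lipschitz and locally tame. By compactness it is bi-Lipschitz and tame. As in Lemma~\ref{L_tame}, $f(A)$ satisfies the condition of Lemma~\ref{L_mid} for nearby points, and for distant points the condition is trivial.
\end{proof}

\section{Topological manifolds with boundary}

\subsection{A slicing lemma}
Fix a smooth function $\chi:\R\to[-1,1]$ with $\chi=-1$ on $(-\infty,0.4]$ and $\chi=1$ on $[0.6,\infty)$. Let $0<\eta\leq1$ and $\Delta>0$. Consider a nonempty compact set $F$, a point $o$ and a vector $v$, and let $\alpha$ and $\beta$ be the minimum and maximum of $\langle\cdot,v\rangle$ on $F$. Assume that
\begin{equation}\label{hyp}
\reach F\geq\eta,\qquad F\subset\overline B(o,\Delta),\qquad|v|\leq1,\qquad\beta-\alpha\geq\eta\Delta.
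\end{equation}
We bend the linear function $\langle\cdot,v\rangle$ so that it becomes convex near its minimum and concave near its maximum:
\begin{equation}\label{phi}
\sigma(z):=\frac{\langle z,v\rangle-\alpha}{\beta-\alpha},\qquad\phi(z):=\langle z,v\rangle-\frac2\eta\,\chi(\sigma(z))\,|z-o|^2.
\end{equation}

\begin{lemma}\label{L_slice}
There are $\Delta_0,r_0>0$, depending only on $\eta$, such that \eqref{hyp} with $\Delta\leq\Delta_0$ implies the following.
\begin{enumerate}
\item[(i)] $\phi|_F$ has a unique minimum point $m_-$ and a unique maximum point $m_+$.
\item[(ii)] For $\phi(m_-)\leq\tau\leq\phi(m_+)$, the level set $F^\tau:=F\cap\{\phi=\tau\}$ is nonempty and connected, and $\reach F^\tau\geq r_0$.
\item[(iii)] In the Hausdorff metric, $m_\pm$ and $F^\tau$ depend continuously on $(F,o,v,\tau)$.
\item[(iv)] If $z\in F^\tau\setminus\{m_-,m_+\}$ and $\Tan(F^\tau,z)$ is a linear space of dimension $j$, then $\Tan(F,z)$ is a linear space of dimension $j+1$.
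\end{enumerate}
\end{lemma}

\begin{proof}
Here constants depend on $\eta$. On $\overline B(o,\Delta)$ we have $\phi=\langle\cdot,v\rangle+O(\Delta^2)$, $\nabla\phi=v+O(\Delta)$ and $\|D^2\phi\|\leq C$. Geodesics $\gamma$ of $F$ satisfy $|\gamma''|\leq2/\eta$, so $(|\gamma-o|^2)''\geq3/2$. Hence
\begin{equation}\label{concave}
(\phi\circ\gamma)''\leq-1\ \text{ where }\sigma>0.6,\qquad(\phi\circ\gamma)''\geq1\ \text{ where }\sigma<0.4.
\end{equation}

Let $z\in F$. If $\sigma(z)\leq0.9$, join $z$ to a point with $\sigma=1$. By \eqref{geo} we get
\begin{equation}\label{ascent}
\text{a geodesic from $z$, of length at least $c\Delta$, on which }(\phi\circ\gamma)'\geq c.
\end{equation}
In particular, any maximum point $m_+$ has $\sigma(m_+)>0.9$. If $\sigma(z)>0.9$ and $z\neq m_+$, a geodesic $\gamma:[0,l]\to F$ from $z$ to $m_+$ stays in $\{\sigma>0.6\}$. As $(\phi\circ\gamma)'(l)\geq0$, \eqref{concave} gives $(\phi\circ\gamma)'(t)\geq l-t$. Symmetric statements hold for decreasing $\phi$. This proves (i). It also shows that if $\lambda:=\dist(z,\{m_-,m_+\})>0$, then $D\phi(z)$ takes both signs on $\Tan(F,z)$, and
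\begin{equation}\label{error}
\dist(z,F^\tau)\leq C|\tau-\phi(z)|/\lambda\qquad\text{whenever }|\tau-\phi(z)|\leq c\lambda^2.
\end{equation}

(ii) The set $F$ is connected, so $F^\tau\neq\emptyset$. Let $a,b\in F^\tau$ and let $z$ be the midpoint of a geodesic of $F$ joining them. Along this geodesic $\phi=\tau+O(|a-b|^2)$, so $\sigma$ varies only by $O(\Delta)$. If $\phi(z)<\tau$, then $\phi$ is not concave along it, and \eqref{concave} forces $\sigma(z)\leq0.9$. By \eqref{ascent}, $\dist(z,F^\tau)\leq C|a-b|^2$. The case $\phi(z)>\tau$ is symmetric. Now \eqref{geo} and Lemma~\ref{L_mid} bound the reach from below, and Lemma~\ref{L_basic} (v) gives connectedness.

(iii) Let $(F_i,o_i,v_i,\tau_i)\to(F,o,v,\tau)$, where all the data satisfy our assumptions. Then $\phi_i\to\phi$ locally uniformly. By (i) the extremal points converge, and every limit of points of $F_i^{\tau_i}$ lies in $F^\tau$. This suffices if $F^\tau$ is a singleton. Otherwise $m_\pm\notin F^\tau$. Given $z\in F^\tau$, choose $z_i\in F_i$ with $z_i\to z$. Then \eqref{error} gives $\dist(z_i,F_i^{\tau_i})\to0$.

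(iv) Let $T:=\Tan(F,z)$ and $T_0:=T\cap\ker D\phi(z)$. Clearly $\Tan(F^\tau,z)\subset T_0$. For $u\in T_0$ there are points $z+tu+o(t)$ of $F$, and by \eqref{error} they lie within $o(t)$ of $F^\tau$. So $\Tan(F^\tau,z)=T_0$. Suppose that $T_0$ is linear and $u\in T\setminus T_0$. Since $D\phi(z)$ takes both signs on $T$, there is $u'\in T$ with $u+u'\in T_0$. Then $-u=u'-(u+u')\in T$. Thus $T$ is linear and $T_0$ is a hyperplane in it.
\end{proof}

\subsection{Proof of Theorem~\ref{T_man}}
We prove a version with parameters, which allows induction. Let $\Delta_0,r_0\leq1$ correspond to $\eta=1/4$. Denote by $\cF_k$ the space, with the Hausdorff metric, of all nonempty compact sets $F\subset\R^d$ such that $\reach F\geq1$, $\diam F\leq r_0^k\Delta_0/2$, and all linear tangent cones of $F$ have dimension $k$. Let $\mathbb B^k$ be the closed $k$-ball.

\begin{proposition}\label{P_bundle}
The projection $\{(F,z):z\in F\in\cF_k\}\to\cF_k$ is a locally trivial bundle with fibre $\mathbb B^k$.
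\end{proposition}

\begin{proof}
By Lemma~\ref{L_basic} (iii), (v), the members of $\cF_0$ are singletons. Let $k\geq1$ and $F_0\in\cF_k$; then $F_0$ is not a singleton. Take $o\in F_0$, a unit vector $v$ parallel to a diameter of $F_0$, and $\Delta:=2\diam F_0$. Then \eqref{hyp} holds with $\eta=1/4$ for all $F$ in a neighbourhood $\cU$ of $F_0$. For $t\in[0,1]$ let $F(t)$ be the level set of $F$ at the level $(1-t)\phi(m_-)+t\phi(m_+)$. By Lemma~\ref{L_slice}, it depends continuously on $(F,t)\in\cU\times[0,1]$, it is a singleton for $t=0,1$, and $r_0^{-1}F(t)\in\cF_{k-1}$ for $0<t<1$.

By induction, the sets $F(t)$ form a locally trivial bundle with fibre $\mathbb B^{k-1}$ over $\cU\times(0,1)$. Shrinking $\cU$, we make it trivial over $\cU\times\{1/2\}$. Then it is trivial, by the homotopy invariance of bundles over a paracompact base. A trivialization extends continuously to $\cU\times[0,1]\times\mathbb B^{k-1}$ if we send the two ends to $m_-$ and $m_+$. The suspension of $\mathbb B^{k-1}$ is $\mathbb B^k$, so we obtain a continuous bijection $\cU\times\mathbb B^k\to\{(F,z):z\in F\in\cU\}$ over $\cU$. It is a homeomorphism because $\mathbb B^k$ is compact.
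\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_man}]
We may assume that $\reach A\geq1$. Suppose that all linear tangent cones of $A$ have dimension $k$, and let $F:=A\cap\overline B(a,r)$ with small $r$. At a point $z\in F$ with $|z-a|=r$, the function $\langle\cdot,a-z\rangle$ is nonnegative on $\Tan(F,z)$, and by \eqref{fed} it is not identically zero there. So this cone is not linear. Thus $F\in\cF_k$, and $F$ is homeomorphic to $\mathbb B^k$ by Proposition~\ref{P_bundle}. In particular, $A$ is a $k$-manifold with boundary.

Conversely, let $A$ be such a manifold and let $T:=\Tan(A,a)$ be a linear space of dimension $j$. We may take $a=0$. By \eqref{fed}, $P_0z\neq0$ for $z\in A\setminus\{0\}$ near $0$. For small $u\in T$, the nearest point $\xi(u)\in A$ depends continuously on $u$, and $\xi(u)=u+o(|u|)$. So near $0$, $P_0\circ\xi$ is linearly homotopic to the identity through mappings vanishing only at $0$. Hence the identity of $H_j(T,T\setminus\{0\})=\mathbb Z$ factors through $H_j(A,A\setminus\{0\})$. The local homology of a $k$-manifold with boundary vanishes in all degrees other than $k$, so $j=k$.
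\end{proof}

\section{Three-dimensional germs up to homeomorphism}\label{S_top}

\begin{proof}[Proof of Theorem~\ref{T_top}]
We begin with the converse statement. The function $k_E(x)-x^2$ is concave, so $K_E$ has positive reach by Lemma~\ref{L_mid}. If $L$ is admissible, apply Proposition~\ref{P_planar} to the double cover formed by its unit vectors. The lines $\R\nu$ form a line field $U\to G(2,1)$ which is isomorphic to $L$ as a bundle and is locally Lipschitz with a uniform constant. Mollification gives a uniformly close, hence isomorphic, smooth line field with bounded derivative. Lemma~\ref{L_real} now provides the required set in $\R^4$.

Let now $A$ and $a$ be as in the first statement, with $\reach A\geq1$.

\emph{Step 1: position of the point.} If $\Tan(A,a)$ contains a line, then $A\cap\overline B(a,r)$ has diameter $(2-o(1))r$ as $r\to0$. We apply Lemma~\ref{L_shear} to this set, with the $x$-axis along a diameter. The $x$-coordinate of $a$ is then close to the midpoint of the segment.

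If $\Tan(A,a)$ contains no line, take $a=0$ and let $u\neq0$ be the point of least norm in $\conv(\Tan(A,0)\cap S^{d-1})$. Then $u$ is a tangent vector, and $\langle u,\xi\rangle\geq|u|^2|\xi|$ for all tangent vectors $\xi$. Choose $b\in A$ near $0$ with $e_1:=b/|b|$ near $u/|u|$. Then $x\geq|u||z|/2$ on $A\cap\overline B(0,|b|)$, and we apply Lemma~\ref{L_shear} to this set.

So we may assume that $A$ is in standard position and that one of the following holds:
\begin{itemize}
\item the $x$-coordinate of $a$ is an interior point of $I:=[\ep/4,3\ep/4]$;
\item $a=0$, $I:=[0,3\ep/4]$, and $|y|\leq\kappa x$ on $A$.
\end{itemize}
Here $\kappa\geq16$ is fixed, while $\ep$ is as small as we wish. From now on constants may depend on $\kappa$. In both cases
\begin{equation}\label{cone}
|y|\leq\kappa\min\{x,\ep-x\}\qquad\text{if }z\in A,\ \dist(x,I)\leq\ep/8.
\end{equation}
We use the notation of Section~\ref{S_three}, and put $A_I:=\{z\in A:x\in I\}$,
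$$F_x:=\{y:(x,y)\in A\},\qquad\mu(x):=\min\{w(x),x,\ep-x\}.$$

\emph{Step 2: the slices $F_x$.} Let $z$ be as in \eqref{cone}. By \eqref{geo}, along geodesics from $z$ to $0$ and to $\ep e_1$ the first coordinate changes with speed at least $c$. Hence $\dist(z,\{x'\}\times F_{x'})\leq C|x-x'|$ for all $x'\in[0,\ep]$. It follows that $x\mapsto F_x$ is $C$-Lipschitz on $I$ in the Hausdorff metric. Applying the same inequality to the midpoint of a geodesic between two points of $\{x\}\times F_x$, we get $\reach F_x\geq c$ for $x\in I$ by Lemma~\ref{L_mid}. Also $0\in F_x\subset\overline B(0,\kappa\mu(x))$.

Let $\alpha(x)$ and $\beta(x)$ be the minimum and maximum of $s$ on $\{x\}\times F_x$. These functions are $C$-Lipschitz on $I$, and we claim that $\beta-\alpha\geq c\mu$. Let $\mu(x)>0$ and choose $n$ with $\theta_n(x)\geq1/2$. Then $|\langle b_n,v(x)\rangle|\geq w_n/4$. Take the one of the points $(x\pm\mu(x),0)$ which is separated from $b_n$ by the hyperplane $\{x\}\times H$ (either one if $b_n$ lies in it). Along a geodesic from this point to $b_n$, the function $|\langle\cdot,v(x)\rangle|$ grows from $0$ with speed at least $c$, by \eqref{geo}. The geodesic meets the hyperplane at arclength at least $\mu(x)$. As $s(x,0)=0$, the claim follows.

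\emph{Step 3: a projection to the plane.} If $x\in I$ and $\mu(x)>0$, Lemma~\ref{L_slice} applies to $F_x$ with $o=0$, $v=v(x)$, $\Delta=\kappa\mu(x)$ and some $\eta$ depending only on $\kappa$. Let $\sigma(z)$ and $\phi(z)$ be the values at $y$ of the functions \eqref{phi}, and put $\phi(z):=0$ if $\mu(x)=0$. If $0<\mu(x')\leq\mu(x)$, Step~2 gives $|\sigma(z)-\sigma(z')|\leq C|z-z'|/\mu(x)$. Since $|y|\leq\kappa\mu$, we infer that
\begin{equation}\label{small}
\phi-s\ \text{ is $C\ep$-Lipschitz on }A_I.
\end{equation}
The image of $A_I$ under $\Pi'(z):=(x,\phi(z))$ is
$$K':=\{(x,t):\ x\in I,\ \phi_-(x)\leq t\leq\phi_+(x)\},$$
where $\phi_\pm$ are $C$-Lipschitz, $\phi_+-\phi_-\leq C\mu$, and $\phi_-<\phi_+$ wherever $\mu>0$. By Lemma~\ref{L_slice}, the fibres of $\Pi'$ are connected, they are singletons over the graphs of $\phi_\pm$, and they depend continuously on the point of $K'$. (Continuity at singleton fibres, in particular where $\mu=0$, follows from compactness.)

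\emph{Step 4: the fibres are arcs.} Let $z\neq z'$ lie in one fibre and $u:=(z'-z)/|z'-z|$. Then $u\perp e_1$, and $\langle u,v(x)\rangle=O(\ep)$ by \eqref{small}. By \eqref{fed} and \eqref{almost}, the almost orthonormal vectors $e_1$, $v(x)/|v(x)|$, $u$ lie within $O(\ep)$ of $V(z)$. So $z\in Y$, and $z$ determines $u$ up to sign and an error $O(\ep)$. Consequently, any two chords of the fibre are parallel up to $O(\ep)$, and the orthogonal projection onto any chord is injective on the fibre. The fibre is therefore an arc, and its diameter is attained only at its endpoints.

For $p\in K'$ let $2h(p)$ be the diameter of the fibre over $p$, and let $\zeta(p)$ be the midpoint of its endpoints. On $U':=\{h>0\}$ let $L(p)\in G(d,1)$ be the direction of the chord joining the endpoints. All these objects are continuous. Send $z\in A_I$ to $(p,\xi)$, where $p=\Pi'(z)$ and $\xi$ is the orthogonal projection of $z-\zeta(p)$ onto $L(p)$ (with $\xi=0$ if $p\notin U'$). This is a continuous bijection, hence a homeomorphism, of $A_I$ onto
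\begin{equation}\label{model}
(K'\times\{0\})\cup\{(p,\xi):\ p\in U',\ \xi\in L(p),\ |\xi|\leq h(p)\}.
\end{equation}

\emph{Step 5: short loops.} For $p\in U'$ let $z(p)\in Y$ be the point corresponding to $(p,0)$. If $|p-p'|\leq\delta(z(p))/10$, then \eqref{small} and Lemma~\ref{L_planar} give $\|P_{z(p)}-P_{z(p')}\|\leq C\delta(z(p))$. Traverse a closed curve of length $\ell$ in $U'$ in steps of length $\delta(z(p))/10$. We see that $P_{z(p)}$ varies along it by at most $C(\ell+\ep)$. If $\ell\leq c$, this is less than $1$, and the bundle $V(z(p))$ is trivial along the curve. By Step~4, the mapping $u\mapsto P_ze_1\wedge P_zv(x)\wedge P_zu$ is an isomorphism of $L(p)$ onto $\bigwedge^3V(z)$ for $z=z(p)$. So $L$ is orientable along the curve.

\emph{Step 6: normalizing the base.} Let $E$ be the closure of $\{x\in(0,\ep):w(x)=0\}\cup\{-1\}$. By Lemma~\ref{L_zero}, $\mu\leq k_E$ on $I$, and the two functions have the same zeros there. Hence
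$$\Theta(x,t):=\Big(x,\ \phi_-(x)+\frac{t}{k_E(x)}\big(\phi_+(x)-\phi_-(x)\big)\Big),$$
with $\Theta(x,0):=(x,0)$ if $k_E(x)=0$, is a homeomorphism of $K_E\cap(I\times\R)$ onto $K'$. In the interior of its domain it is locally Lipschitz with a uniform constant, because $t\leq k_E$ and $\phi_+-\phi_-\leq Ck_E$. The set $U:=\Theta^{-1}(U')\cap(\interior I\times\R)$ is open in $\R^2$, since $U'$ misses the graphs of $\phi_\pm$. By Step~5, $L\circ\Theta$ is admissible on $U$. By \eqref{model}, the germ of $A$ at $a$ is homeomorphic to a germ of $M(K_E,U,L\circ\Theta)$.
\end{proof}

\end{document}
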